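\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={158mm,215mm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sym}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\title{Sharp Mittag-Leffler type theorems for Helson zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersson proved that a function $f$ which is analytic for $\Re(s)>1$ and continuous for $\Re(s)\ge1$ is, up to an entire function, the logarithmic derivative of a Helson zeta-function. We replace continuity by a sharp condition. A representation $f(s)=\int_1^\infty q(x)x^{-s}dx+g(s)$ with $g$ entire is sufficient if $|q|\le1-\varepsilon$, and one with $|q|\le1+\varepsilon$ is necessary. If $\Theta$ is the supremum of the real parts of the zeros of the Riemann zeta-function, then $\varepsilon$ may be replaced by $x^{-\delta}$ for $0<\delta<1-\Theta$, but for no $\delta>1-\Theta$. Modulo functions analytic for $\Re(s)>\Theta$, the condition $|q|\le1$ is both necessary and sufficient. We also treat the borderline case of a zero or pole on the line $\Re(s)=1$. In particular we determine all finite configurations of zeros and poles of Helson zeta-functions meromorphic in the plane.
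\end{abstract}

To each completely multiplicative function $\chi$ with values on the unit circle $\T$ belongs a Helson zeta-function
\[
 \zeta_\chi(s)=\sum_{n=1}^\infty\frac{\chi(n)}{n^s},\qquad
 -\frac{\zeta_\chi'(s)}{\zeta_\chi(s)}=\sum_{n=1}^\infty\frac{\chi(n)\Lambda(n)}{n^s},\qquad(\Re(s)>1).
\]
Write $f\equiv g$ if $f-g$ extends to an entire function. We call a function $f$, analytic for $\Re(s)>1$, \emph{admissible} if $f\equiv\zeta_\chi'/\zeta_\chi$ for some $\chi$. Andersson \cite[Theorem 1]{An} proved that $f$ is admissible if it extends continuously to $\Re(s)\ge1$. We determine how far this condition can be relaxed. For a measure $\mu$ or a measurable function $q$ on $[1,\infty)$ put
\[
 \M\mu(s)=\int x^{-s}d\mu(x),\qquad \M q(s)=\int_1^\infty q(x)x^{-s}dx,
\]
and let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta$. The lemmas on which the proofs rest are collected at the end of the paper.

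\begin{thm}\label{thm1}
Let $f$ be analytic for $\Re(s)>1$. Let $\varepsilon(x)$ be a positive constant, or let $\varepsilon(x)=x^{-\delta}$ with $0<\delta<1-\Theta$.
\begin{enumerate}
\item[(a)] If $f\equiv\M q$ with $|q(x)|\le1-\varepsilon(x)$, then $f$ is admissible.
\item[(b)] If $f$ is admissible, then $f\equiv\M q$ with $|q(x)|\le1+\varepsilon(x)$.
\end{enumerate}
Both statements are false for $\varepsilon(x)=x^{-\delta}$ with $\delta>1-\Theta$, and hence for $\varepsilon=0$.
\end{thm}

Throughout, $k$ is a large integer, $p$ is a prime, and
\[
 B_k=[e^k,e^{k+1}),\qquad J_k=\lfloor k/\sqrt{\log k}\rfloor,\qquad \Delta_k=\min(k^{-5}e^k,\,k^2e^{\Theta k}).
\]
We let $V_k$ be the space of complex polynomials in $\log x$ of degree at most $J_k$, with the norm $\norm h=\sup_{B_k}|h|$. We often use Landau's theorem: if $\mu\ge0$, then $\M\mu$ is singular at its abscissa of convergence, provided that this is finite.

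\begin{proof}
By Lemma \ref{poly} we have for $h\in V_k$
\[
 \sum_{p\in B_k}|h(p)|\log p=\int_{B_k}|h|\,dx+O(k^2\Delta_k\norm h),\qquad
 \int_{B_k}\varepsilon|h|\,dx\gg\varepsilon(e^k)k^{-2}e^k\norm h .
\]
The higher prime powers contribute $O(e^{k/2}\norm h)$ to $\sum_{n\in B_k}\Lambda(n)|h(n)|$. By the choice of $\varepsilon$, both error terms are $o(\int_{B_k}\varepsilon|h|\,dx)$, uniformly in $h$.

In case (a) this shows that Lemma \ref{main} applies with $d\mu=-q\,dx$, $\Phi_n(z)=z$, $S_p=\T$ and $\eta=1/2$. Its conclusion is that $f$ is admissible.

In case (b), let $f\equiv\zeta_\chi'/\zeta_\chi$. For large $k$ we have
\[
 \Big|\sum_{n\in B_k}\chi(n)\Lambda(n)h(n)\Big|\le\int_{B_k}(1+\varepsilon)|h|\,dx,\qquad(h\in V_k).
\]
By the Hahn--Banach theorem there is a function $q$ on $B_k$ with $|q|\le1+\varepsilon$ such that the sum equals $-\int_{B_k}qh\,dx$ for all $h\in V_k$. Put $q=0$ on the remaining intervals. Lemma \ref{taylor} gives $f\equiv\M q$.

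For the last assertion we may assume that $a=1-\delta$ lies in $(0,\Theta)$. If $-\M(1-x^{-\delta})\equiv\zeta_\chi'/\zeta_\chi$, then
\begin{equation}\label{sharp1}
 \sum_{n=1}^\infty\frac{\Lambda(n)(1-\Re\chi(n))}{n^s}\equiv\frac1{s-a}-\frac1{s-1}-\frac{\zeta'(s)}{\zeta(s)} .
\end{equation}
If $\zeta'/\zeta\equiv\M q$ with $|q|\le1+x^{-\delta}$, then
\begin{equation}\label{sharp2}
 \M(1+x^{-\delta}+\Re q)(s)\equiv\frac1{s-a}+\frac1{s-1}+\frac{\zeta'(s)}{\zeta(s)} .
\end{equation}
The left hand sides are transforms of positive measures, and the right hand sides are regular at every real $s>a$. In either case Landau's theorem shows that $\zeta$ has no zeros with $\Re(s)>a$, which contradicts $a<\Theta$.
\end{proof}

The constructions of Seip \cite{Se}, Bochkov--Romanov \cite{BR} and Andersson \cite{An} use densities $q(x)=o(1)$, and only the last of them reaches the whole plane. Theorem \ref{thm1} gives the best constant and the best exponent in the margin. The bound $\Theta\le7/8$ of the preprint \cite{QRH} permits every $\delta<1/8$, and the Riemann hypothesis permits every $\delta<1/2$. None of our proofs uses any such information on $\Theta$.

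The condition can also be read off from the boundary values of $f$. Let $\mathcal K$ be the set of Schwartz functions $\kappa$ for which $\hat\kappa(t)=\int\kappa(u)e^{-itu}du$ has compact support. If $f(\sigma+it)$ converges to a distribution in $t$ as $\sigma\to1^+$, put
\[
 f_\kappa(u)=\lim_{\sigma\to1^+}\frac1{2\pi}\int_\R f(\sigma+it)\hat\kappa(t)e^{itu}dt,\qquad
 N(f)=\sup_{\kappa\in\mathcal K,\ \norm\kappa_1\le1}\ \limsup_{u\to+\infty}|f_\kappa(u)| .
\]
Otherwise put $N(f)=\infty$.

\begin{thm}\label{thm2}
A function $f$ analytic for $\Re(s)>1$ is admissible if $N(f)<1$, and it is not admissible if $N(f)>1$. Both cases occur with $N(f)=1$.
\end{thm}

\begin{proof}
The first sentence follows from Theorem \ref{thm1} and Lemma \ref{norm}. The functions $\zeta'/\zeta$ and $-1/(s-1)$ differ by a function analytic for $\Re(s)\ge1$, and both have $N=1$. The first is admissible. The second is not, by the argument for \eqref{sharp1} without the term $1/(s-a)$.
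\end{proof}

Thus the functions with $N(f)=0$ form the largest vector space of admissible functions. By the Riemann--Lebesgue lemma this space contains every $f$ whose boundary distribution is locally integrable, so Andersson's theorem is a special case. More generally it contains every $f$ with local pseudofunction boundary behaviour, a notion from Tauberian theory (see \cite{DV}) on which the definition of $N$ is modelled. Integrating and exponentiating, we obtain the following extension of \cite[Theorem 2]{An}.

\begin{cor}\label{cor1}
Let $F$ be analytic and zero-free for $\Re(s)>1$. A factorization $F=g\zeta_\chi$ with $g$ entire and zero-free exists if $N(F'/F)<1$, and does not exist if $N(F'/F)>1$.
\end{cor}

The margin in Theorem \ref{thm1} disappears if we prescribe the singularities only in the half plane $\Re(s)>\Theta$. We may then also restrict the values $\chi(p)$.

\begin{thm}\label{thm3}
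Let $S\subseteq\T$ be closed and nonempty, let $\sigma\ge\Theta$, and let $f$ be analytic for $\Re(s)>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $\chi$ with all $\chi(p)\in S$, the function $f-\zeta_\chi'/\zeta_\chi$ continues analytically to $\Re(s)>\sigma$.
\item[(b)] For some $q$ with values in the convex hull $\conv S$, the function $f+\M q$ continues analytically to $\Re(s)>\sigma$.
\end{enumerate}
If $S=\T$ and $\sigma<\Theta$, then neither condition implies the other.
\end{thm}

\begin{proof}
Consider the two compact convex sets of functionals on $V_k$
\[
 \Big\{h\mapsto\sum_{p\in B_k}y_ph(p)\log p:\ y_p\in\conv S\Big\},\qquad
 \Big\{h\mapsto\int_{B_k}qh\,dx:\ q(x)\in\conv S\Big\}.
\]
With $H(z)=\max_{y\in S}\Re(yz)$, their support functions are $\sum_{p\in B_k}H(h(p))\log p$ and $\int_{B_k}H(h(x))\,dx$. By Lemma \ref{poly}(c) and the separation theorem, each element of either set lies within $O(k^2\Delta_k)$ of the other set in the dual norm. By Lemma \ref{round} we may take $y_p\in S$ at an additional cost $O(k^2)$. Hence, given either $\chi$ or $q$, we can choose the other so that
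\[
 \sum_{p\in B_k}\chi(p)h(p)\log p-\int_{B_k}qh\,dx\ll k^4e^{\Theta k}\norm h,\qquad(h\in V_k).
\]
By Lemma \ref{taylor}, the function $\sum_p\chi(p)p^{-s}\log p-\M q(s)$ continues to $\Re(s)>\Theta$. The sum over the higher prime powers is analytic for $\Re(s)>1/2$, so the equivalence follows.

If $\max(0,\sigma)<a<\Theta$, then \eqref{sharp1} and \eqref{sharp2} remain impossible modulo functions analytic for $\Re(s)>\sigma$. This proves the last assertion.
\end{proof}

For $S=\{\pm1\}$ and for the cube roots of unity, Bochkov \cite{Bo} prescribed zeros and poles in the strip $21/40<\Re(s)<1$. Theorem \ref{thm3} describes all singular behaviour that is possible to the right of $\Theta$, for every $S$.

In the whole plane no convex condition of this kind can be exact, because the admissible functions do not form a convex set. Indeed, let $\chi_1(2)=-1$ and $\chi_1(p)=1$ for odd $p$. If $\zeta_\chi'/\zeta_\chi\equiv\frac12(\zeta'/\zeta+\zeta_{\chi_1}'/\zeta_{\chi_1})$, then
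\[
 \sum_{n=1}^\infty\frac{\Lambda(n)(1-\Re\chi(n))}{n^s}\equiv\frac{\log2}{2^s-2^{-s}} .
\]
By Landau's theorem the series converges for $s>0$, and it is asymptotic to $1/(2s)$ as $s\to0^+$. This is impossible, since the powers of a prime $p$ contribute $0$ if $\chi(p)=1$, and $1/s+O(1)$ otherwise.

We turn to zeros and poles. Call a function $F\ne0$, meromorphic in $\C$, \emph{realizable} if some $\zeta_\chi$ continues meromorphically to $\C$ with the same zeros and poles as $F$, multiplicities included. By \cite[Theorem 5]{An}, or by Corollary \ref{cor1}, this is so if $F$ has no zero or pole with $\Re(s)\ge1$. By Seip \cite[Theorem 2.1]{Se}, any other realizable $F$ has exactly one zero or pole in this half plane, which is simple and lies on $\Re(s)=1$. Then $N(F'/F)=1$, the case that Theorem \ref{thm2} leaves undecided. The next theorem settles it, in particular, for all finite configurations.

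\begin{thm}\label{thm4}
Let $F$ be meromorphic in $\C$ with finitely many zeros and poles in $\Re(s)\ge1/2$. Put
\[
 W(x)=\sum_{\Re(\rho)\ge1/2}\ord_\rho(F)\,x^{\rho-1},\qquad
 P_\alpha(x)=1-\sum_{\zeta(\rho)=0,\ \Re(\rho)\ge\alpha}x^{\rho-1},
\]
where poles have negative order and zeros of $\zeta$ are counted with multiplicity. Then $F$ is realizable if and only if there is an $\alpha\in(1/2,1]$ such that $P_\alpha$ is a finite sum and
\begin{equation}\label{crit}
 P_\alpha(x)^2-|W(x)|^2=x^{\alpha-1}\big(c(\log x)+o(1)\big),\qquad(x\to\infty),
\end{equation}
for a trigonometric polynomial\footnote{A finite sum $\sum c_je^{it_ju}$ with arbitrary real $t_j$.} $c\ge0$ which is not identically zero.
\end{thm}

On the Riemann hypothesis $P_\alpha=1$. The condition then says that the leading part of the finite sum $1-|W(x)|^2$ is nonnegative and of larger order than $x^{-1/2}$.

We need some notation, which is also used in Lemmas \ref{nec}--\ref{suff}. A \emph{power sum} is a finite sum $v(x)=\sum c_jx^{z_j}$ with complex $c_j,z_j$. For a function $G$ put
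\[
 (v\cdot G)(s)=\sum c_jG(s-z_j),\qquad G^*(s)=\overline{G(\bar s)} .
\]
Thus $v\cdot\M\mu=\M(v\mu)$. If $G$ is meromorphic in $\C$ with simple poles, we record them in the formal sum $\sym G=\sum_\rho(\res_\rho G)\,x^{\rho-1}$, and call $\Re(\rho)$ the \emph{height} of the term $x^{\rho-1}$. Then $\sym{v\cdot G}=v\sym G$ and $\sym{G^*}=\overline{\sym G}$.

Multiplying $\chi(n)$ by $n^{i\tau}$ translates $\zeta_\chi$ vertically, so a zero or pole on $\Re(s)=1$ may be moved to $s=1$. Let $F$ have no zero or pole with $\Re(s)>1$. Put $\omega=1$ if $F$ has a simple pole at $1$, and $\omega=-1$ if it has a simple zero there. Let $\zeta_\omega$ be the Helson zeta-function with all $\chi(p)=\omega$, which is $\zeta(s)$ or $\zeta(2s)/\zeta(s)$, and put
\[
 L=-\omega\frac{F'}F,\qquad Z=-\omega\frac{\zeta_\omega'}{\zeta_\omega},\qquad
 L_\psi(s)=\sum_p\sum_{j\ge1}\frac{\omega^{j-1}\psi(p)^j\log p}{p^{js}} .
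\]
Writing $\chi(p)=\omega\psi(p)$, we see that $F$ is realizable if and only if $L\equiv L_\psi$ for some completely multiplicative unimodular $\psi$. The only pole of $Z=L_1$ with $\Re(s)\ge1$ is at $1$, with residue $1$. For a power sum $w(x)=1+O(x^{-\delta})$, where $\delta>0$, we define
\begin{equation}\label{DE}
 E=L-w\cdot Z,\qquad D=(1+|w|^2)\cdot Z-\bar w\cdot L-w\cdot L^* .
\end{equation}
The function $D$ measures the mean square distance from $\psi$ to $w$: if $L\equiv L_\psi$, then
\begin{equation}\label{Dseries}
 D(s)\equiv\sum_p\sum_{j\ge1}\frac{\omega^{j-1}|\psi(p)^j-w(p^j)|^2\log p}{p^{js}} .
\end{equation}
Finally, $\phi:\R\to\C$ is \emph{positive definite} if all matrices $(\phi(t_j-t_l))$ are positive semidefinite. No continuity is assumed. If such a $\phi$ has locally finite support, then
\begin{equation}\label{fejer}
 \sum_{|t|<R}\phi(t)\Big(1-\frac{|t|}R\Big)e^{itu}\ge0,\qquad(R>0,\ u\in\R),
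\end{equation}
since the coefficients form a finitely supported positive definite function.

\begin{proof}[Proof of Theorem \ref{thm4}]
Condition \eqref{crit} implies $\limsup|W(x)|\le1$. By Parseval's formula, $F$ then has no zero or pole with $\Re(s)>1$, and at most one, which is simple, with $\Re(s)=1$. The same is true if $F$ is realizable. If there is none on the line, then $F$ is realizable and \eqref{crit} holds with $\alpha=1$. Since vertical translation does not change $|W|$, we may therefore assume that there is exactly one, at $s=1$. Then \eqref{crit} forces $\alpha<1$. The power sum $W_0=-\omega W=1+o(1)$ consists of the terms of $\sym L$ of height at least $1/2$.

Suppose that $1/2<\alpha<1$, that $P_\alpha$ is finite, and that
\begin{equation}\label{wchoice}
 W_0-wP_\alpha=o(x^{\beta-1}),\qquad\beta=(1+\alpha)/2 .
\end{equation}
Up to terms of height less than $\alpha$ we have $\sym Z=P_\alpha$, hence $\sym E=W_0-wP_\alpha$ and $\sym D=U$, where $U=(1+|w|^2)P_\alpha-2\Re(\bar wW_0)$. Thus $E$ is analytic for $\Re(s)\ge\beta$. The identity
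\[
 P_\alpha U=P_\alpha^2-|W|^2+|W_0-wP_\alpha|^2
\]
shows that \eqref{crit} is equivalent to $U=x^{\alpha-1}(c(\log x)+o(1))$, that is, to the statement
\begin{equation}\label{critD}
 D\text{ is analytic for }\Re(s)>\alpha\quad\text{and}\quad\sum_t(\res_{\alpha+it}D)\,e^{itu}=c(u).
\end{equation}

If \eqref{crit} holds, take $w=W_0\sum_{0\le j<n}(1-P_\alpha)^j$. For large $n$ we have \eqref{wchoice}, hence \eqref{critD}. The coefficients of $c\ge0$ form a positive definite function, so $F$ is realizable by Lemma \ref{suff}.

Conversely, let $F$ be realizable, and let $\sigma_0\ge1/2$ be the infimum of those $\sigma$ for which $P_\sigma$ is finite. For $w=1$, the function $D=2Z-L-L^*$ is regular at $1$, and all but finitely many zeros of $\zeta$ with $\Re(s)\ge1/2$ are poles of $D$. Lemma \ref{nec}, with $\delta=1$, therefore gives $\sigma_0<1$. Fix $\sigma_1$ with $\sigma_0<\sigma_1<(1+\sigma_0)/2$, and now choose $w=1+O(x^{-\delta})$ as above with $W_0-wP_{\sigma_1}=O(1/x)$. In the half plane $\Re(s)\ge\sigma_2=\max(1/2,\sigma_0-\delta/2)$ the function $Z$ has infinitely many poles, while
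\[
 D-2Z=(|w|^2-1)\cdot Z-\bar w\cdot L-w\cdot L^*
\]
has finitely many. Hence the supremum $\alpha$ of the real parts of the poles of $D$ is at least $\sigma_2$, and $\zeta$ has finitely many zeros with $\Re(s)>\alpha$.

By Lemma \ref{nec}, the function $\phi(t)=\res_{\alpha+it}D$ is positive definite and $\phi(0)>0$. Since $D$ is regular at $1$, we have $\alpha<1$. With finitely many exceptions $\phi(t)=-2\ord_{\alpha+it}(\zeta)$, so \eqref{fejer} with $u=0$ and $R\to\infty$ shows that $\zeta$ has finitely many zeros on $\Re(s)=\alpha$. Thus $P_\alpha$ is finite, so that $\alpha>1/2$ and $\alpha\ge\sigma_0$. Now $\beta>\max(\alpha,\sigma_1)$, which gives \eqref{wchoice}. Finally \eqref{critD} holds with $c(u)=\sum\phi(t)e^{itu}$, which is nonnegative by \eqref{fejer} and is not identically zero.
\end{proof}

\begin{cor}\label{cor2}
Let $a<1$ be real. Each of the functions $(s-a)/(s-1)$ and $(s-1)/(s-a)$ is realizable if and only if $\zeta$ has no zeros with $\Re(s)\ge a$.
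\end{cor}

\begin{proof}
The left hand side of \eqref{crit} is $(2+o(1))(x^{a-1}-\sum_{\Re(\rho)\ge\alpha}x^{\rho-1})$, where $\rho$ runs over zeros of $\zeta$ and the term $x^{a-1}$ is absent if $a<1/2$. If there are no zeros with $\Re(s)\ge a$, then $a>1/2$ and we take $\alpha=a$. Conversely, $c$ has a positive constant term and no $\rho$ is real, so \eqref{crit} forces $\alpha=a$ and $\Re(\rho)=a$ for all $\rho$ in the sum. These zeros come in conjugate pairs, so $c(0)\ge0$ shows that there are none.
\end{proof}

In particular, the Riemann hypothesis holds if and only if these functions are realizable for all $1/2<a<1$. The necessity in Corollary \ref{cor2} is close to a theorem of Venturini \cite{Ve}, also proved by a positivity argument: if $\zeta_\chi$ is analytic for $\Re(s)>a$ and vanishes at $1$, then $\zeta$ has no zeros with $\Re(s)>a$. The new point is the existence of a Helson zeta-function with no further zeros or poles in the plane.

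The same lemmas apply without any finiteness assumption. By a \emph{comb} we mean a finite integer linear combination of indicator functions of progressions $t_0+\tau\Z$ with $\tau>0$. The zero function counts as a comb.

\begin{thm}\label{thm5}
Let $F$ be meromorphic in $\C$ with a simple pole ($\omega=1$) or a simple zero ($\omega=-1$) at $s=1$. Put
\[
 m(\rho)=\omega\ord_\rho(F/\zeta_\omega),\qquad
 \alpha=\sup\{\Re(\rho):m(\rho)+m(\bar\rho)\ne0\},\qquad\beta=\frac{1+\alpha}2,
\]
and assume that $\alpha>0$. If $F$ is realizable, then
\begin{enumerate}
\item[(i)] $\alpha<1$ and $m(\alpha)>0$;
\item[(ii)] $m(\rho)=0$ for $\Re(\rho)>\beta$, and $\sum_tm(\beta+it)^2\le2m(\alpha)$;
\item[(iii)] the following function is positive definite:
\[
 \phi(t)=m(\alpha+it)+m(\alpha-it)-\sum_\tau m(\beta+i\tau+it)\,m(\beta+i\tau).
\]
\end{enumerate}
Conversely, if (i)--(iii) hold and $\phi$ is not a comb, then $F$ is realizable.
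\end{thm}

\begin{proof}
The function $A=Z-L$ has residue $m(\rho)$ at $\rho$. For $w=1-v$, the definitions \eqref{DE} become
\begin{equation}\label{DEv}
 E=v\cdot Z-A,\qquad D=A+A^*+|v|^2\cdot Z-\bar v\cdot A-v\cdot A^* .
\end{equation}
Let $L\equiv L_\psi$. Since $m(1)=0$, Lemma \ref{nec} with $w=1$ gives (i). It also shows that $\sum\Lambda(n)|\psi(n)-1|^2n^{-\sigma}$ converges for $\sigma>\alpha$. By the Cauchy--Schwarz inequality the series for $Z-L_\psi$ converges absolutely for $\Re(s)>\beta$, so $m$ vanishes there.

Next let $v=\sum_{\rho\in X}m(\rho)x^{\rho-1}$, where $X$ is a finite subset of the line $\Re(s)=\beta$. We may take $\delta=1-\beta$, and then $1/2-\delta=\alpha/2<\alpha$. By \eqref{DEv}, the function $D$ is analytic for $\Re(s)>\alpha$, and its residue at $\alpha$ is $2m(\alpha)-\sum_Xm(\rho)^2$. This is nonnegative by Lemma \ref{nec}, which proves (ii). We can thus let $X$ contain all points of the line with $m(\rho)\ne0$. Then $\res_{\alpha+it}D=\phi(t)$, and Lemma \ref{nec} gives (iii).

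Conversely, assume (i)--(iii) and take this last $v$. By \eqref{DEv}, the function $D$ is as just described and $E$ is analytic for $\Re(s)\ge\beta$. By Bochner's theorem $\phi$ is a Fourier--Stieltjes transform on the group $\R$ with the discrete topology, and it takes finitely many values, all integers. Cohen's idempotent theorem \cite{Co} says that the level sets of such a function lie in the Boolean ring generated by the cosets of subgroups of $\R$. By Rosenthal \cite{Ro}, a locally finite set in this ring differs from a finite union of progressions by a finite set.\footnote{This use of Cohen's theorem goes back to Meyer. For both results in the present form see \cite{KL}.} Inclusion--exclusion now shows that $\phi$ is the sum of a comb and a finitely supported function. The latter is nonzero by assumption, so Lemma \ref{suff} applies.
\end{proof}

\begin{cor}\label{cor3}
Let $0<\alpha<1$, and let $G$ be meromorphic in $\C$ with a zero at $\alpha$ and no other zero or pole in $\Re(s)\ge\alpha$. Then $G\zeta$ is realizable.
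\end{cor}

Indeed, here $\phi$ is supported at $0$ and $\phi(0)>0$. It is not a comb, since by Poisson summation $\sum\phi(t)e^{itu}$ is a discrete measure for every comb. Seip \cite[Theorem 1.3]{Se} obtained such zeros and poles in the half plane $\Re(s)>1/2$, together with universality, for $1/2<\alpha\le59/80$ and under density conditions. The exponent $(1+\alpha)/2$ occurs, for the same reason as here, in the work of Jung and Lemke Oliver \cite{JL} on partial sums of multiplicative functions.

The exception for combs cannot be dropped. For $0<\alpha<1$ the function $F(s)=(1-2^{\alpha-s})\zeta(s)$ satisfies (i)--(iii). Suppose that it were realized by $\chi$, and let $\tau=2\pi/\log2$. Since $|1-x^{i\tau}|^2\cdot(A+A^*)$ is entire, Landau's theorem shows that $\sum\Lambda(n)|1-\chi(n)|^2|1-n^{i\tau}|^2$ converges. The pairs $(\chi(p)^j,p^{ij\tau})$ return infinitely often to every neighbourhood of $(\chi(p),p^{i\tau})$, so $\chi(p)=1$ for all odd $p$. But then $\zeta_\chi(\alpha)\ne0$. We do not have a general criterion when $\phi$ is a comb or $\alpha\le0$, so the classification of infinite configurations remains incomplete in these cases.

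It remains to prove the lemmas. The first is \cite[Lemma 1]{An}, which builds on \cite[Lemma 2]{BR}. We recall its short proof.

\begin{lem}\label{arak}
If $f$ is continuous for $\Re(s)\ge1$ and analytic for $\Re(s)>1$, then $f\equiv\M q$ with $q$ bounded and $q(x)=o(1)$.
\end{lem}

\begin{proof}
Arakelyan's theorem gives an entire $g$ with $|s^2f(s)-g(s)|\le1$ for $\Re(s)\ge1$. By the Paley--Wiener theorem and the Riemann--Lebesgue lemma, $f(s)-g(s)/s^2=O(|s|^{-2})$ is the transform of a bounded function tending to $0$. Moreover $g(s)/s^2\equiv\M\big((g(0)\log x+g'(0))/x\big)$.
\end{proof}

\begin{lem}\label{norm}
We have $N(f)=\inf\{\sup|q|:f\equiv\M q\}$.
\end{lem}

\begin{proof}
If $f=\M q$ with $q$ bounded, then $f_\kappa(u)=\int_0^\infty q(e^y)\kappa(u-y)\,dy$. Adding an entire function does not change $N$. Hence $N(f)$ is at most the infimum.

Now let $N(f)<M<\infty$. Choose $\kappa\in\mathcal K$ with $\hat\kappa=1$ on $[-1,1]$ and $\norm\kappa_1N(f)<M$. For instance, let $\hat\kappa$ be the convolution of $1_{[-n-2,n+2]}$, $(2n)^{-1}1_{[-n,n]}$ and a smooth probability density supported in $[-1,1]$. Then $\norm\kappa_1\le(1+2/n)^{1/2}$ by Plancherel's theorem. Put $F_j=f_{\kappa_j}$, where $\hat\kappa_j(t)=\hat\kappa(2^{-j}t)$. Each $F_j$ has polynomial growth, and $|F_j(u)|\le M$ for large $u>0$.

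For $|z|\le2^{j-1}$ define $\nu=\nu_{j,z}\in\mathcal K$ by $\hat\nu(t)=(\hat\kappa_{j+1}(t)-\hat\kappa_j(t))/(z-it)$. The numerator vanishes for $|t|\le2^j$, and rescaling gives $\nu(u)\ll_b(1+2^j|u|)^{-b}$ for every $b$, uniformly in $j$ and $z$. We have $f_\nu=F_l*\nu$ for some $l$ depending only on $j$. We can therefore choose $0<u_1<u_2<\cdots$, tending to infinity, such that
\[
 |F_j(u)|\le M\quad(u\ge u_j),\qquad f_{\nu_{j,z}}(u_{j+1})\ll2^{-j}\quad(|z|\le2^{j-1}).
\]
Let $Q=0$ on $[0,u_1)$ and $Q=F_j$ on $[u_j,u_{j+1})$, and put $q(x)=Q(\log x)$. Let $Q_l$ equal $Q$ on $[0,u_l)$ and $F_l$ on $[u_l,\infty)$. The derivative of $e^{-zu}f_\nu(u)$ is $-e^{-zu}(F_{j+1}(u)-F_j(u))$. Hence for $\Re(z)>0$ and $|z|\le2^{l-1}$,
\[
 \M q(1+z)=\int_0^\infty Q_l(u)e^{-zu}du+\sum_{j\ge l}e^{-zu_{j+1}}f_{\nu_{j,z}}(u_{j+1}).
\]
The series converges uniformly, so it is continuous up to $\Re(z)=0$. The integral differs from $\int_0^\infty F_le^{-zu}du$ by an entire function. On $|t|<2^l$ the Fourier transform of $F_l$ is the boundary distribution of $f$. Therefore the functions
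\[
 f(1+z)-\int_0^\infty F_l(u)e^{-zu}du\quad(\Re(z)>0),\qquad\int_{-\infty}^0F_l(u)e^{-zu}du\quad(\Re(z)<0)
\]
have the same distributional boundary values on this segment of the imaginary axis. By the edge-of-the-wedge theorem they continue each other analytically. As $l$ is arbitrary, $f-\M q$ extends continuously to $\Re(s)\ge1$. Lemma \ref{arak} gives $f\equiv\M(q+q_0)$ with $q_0=o(1)$, and we may replace $q_0$ by $0$ on any bounded interval. So the infimum is at most $M$.
\end{proof}

The next four lemmas construct $\chi$. The plan of matching more and more moments on successive intervals, and of rounding to the unit circle, is taken from Andersson \cite{An}, who credits Nazarov with the first entire zero-free Helson zeta-function. We use long intervals, and we solve the moment problem by duality instead of inverting a Vandermonde matrix. This is why nothing is lost in the constant. We write $\vartheta(I)=\sum_{p\in I}\log p$. The prime number theorem (see \cite{In1}) gives
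\begin{equation}\label{pnt}
 \vartheta(I)=|I|+O(\Delta_k)\qquad\text{for every interval }I\subseteq B_k .
\end{equation}

\begin{lem}\label{poly}
The following estimates hold uniformly for $h\in V_k$.
\begin{enumerate}
\item[(a)] $|xh'(x)|\le2k^2\norm h$ on $B_k$, and $|h|\le6^{J_k}\norm h$ on $B_{k-1}$.
\item[(b)] $\int_{B_k}|h|\,dx\gg k^{-2}e^k\norm h$.
\item[(c)] If $H:\C\to\R$ is $1$-Lipschitz and $H(0)=0$, then
\[
 \sum_{p\in B_k}H(h(p))\log p=\int_{B_k}H(h(x))\,dx+O(k^2\Delta_k\norm h).
\]
\item[(d)] If $I\subseteq B_k$ is an interval with $|I|\gg e^k$, then $\sum_{p\in I}|h(p)|\log p\ge e^{k-o(k)}\norm h$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) consists of the inequalities of Markov and Chebyshev in the variable $\log x$. The first of them shows that $|h|\ge\norm h/2$ on an interval of length $\gg k^{-2}e^k$, which gives (b). It also bounds the variation of $H(h(x))$ on $B_k$ by $2k^2\norm h$, so (c) follows from \eqref{pnt} by partial summation. In (d), Chebyshev's inequality gives $\sup_I|h|\ge e^{-O(J_k)}\norm h$. By Markov's inequality on $I$, we have $|h|\ge\frac12\sup_I|h|$ on a subinterval of length $\gg k^{-2}e^k$. Now apply \eqref{pnt} to this subinterval.
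\end{proof}

\begin{lem}\label{taylor}
Let $\lambda_k$ be a complex measure on $B_{k-1}\cup B_k$ of total variation $O(e^k)$. If $|\int h\,d\lambda_k|\le e^{ak+o(k)}\norm h$ for $h\in V_k$, then $\sum_k\M\lambda_k$ continues analytically to $\Re(s)>a$. If these integrals vanish for large $k$, then it continues to an entire function.
\end{lem}

\begin{proof}
Let $|s|\le R$, and let $h\in V_k$ be the Taylor polynomial of degree $J_k$ of $e^{-s(\log x-k)}$ in the variable $\log x-k$. Then $\norm h\le e^R$, and on $B_{k-1}\cup B_k$
\[
 x^{-s}=e^{-ks}\big(h(x)+O(e^RR^{J_k+1}/J_k!)\big).
\]
Since $\log J_k!\sim k\sqrt{\log k}$, the error is $O_{R,b}(e^{-bk})$ for every $b$. Hence $\sum_k\M\lambda_k$ converges locally uniformly in the stated region.
\end{proof}

\begin{lem}\label{round}
For $p\in B_k$, let $Y_p$ be a compact subset of a fixed disc and let $y_p\in\conv Y_p$. Then there are $z_p\in Y_p$ and a measure $\xi$ on $B_k$ of total variation $O(k^2)$ such that
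\[
 \sum_{p\in B_k}(z_p-y_p)h(p)\log p=\int h\,d\xi,\qquad(h\in V_k).
\]
\end{lem}

\begin{proof}
The Shapley--Folkman lemma \cite{St} says that in a real vector space of dimension $d$, every point of a finite sum $\sum\conv A_j$ is a sum of points of the sets $\conv A_j$, all but at most $d$ of which lie in $A_j$. We apply it in the dual of $V_k$. Without changing the functional $h\mapsto\sum y_ph(p)\log p$, we may thus assume that $y_p\in Y_p$ with at most $2J_k+2$ exceptions. Choose $z_p\in Y_p$ arbitrarily for the exceptions, and $z_p=y_p$ otherwise. Let $\xi$ have mass $(z_p-y_p)\log p$ at $p$.
\end{proof}

\begin{lem}\label{main}
Let $S_p\subseteq\T$ be closed and nonempty, let $\Phi_n:\T\to\C$ be continuous and uniformly bounded, and let $\mu$ be a complex measure with $|\mu|([1,x])\ll x$. Suppose that for some $\eta>0$, all large $k$ and all $h\in V_k$,
\begin{multline}\label{dual}
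 \Re\int_{B_k}h\,d\mu+\sum_{p^j\in B_k,\ j\ge2}\max_{z\in S_p}\big|\Re\big(h(p^j)\Phi_{p^j}(z^j)\big)\big|\log p+e^{\eta k}\norm h\\
 \le\sum_{p\in B_k}\max_{z\in S_p}\Re\big(h(p)\Phi_p(z)\big)\log p .
\end{multline}
Then $\sum_n\Lambda(n)\Phi_n(\chi(n))n^{-s}\equiv\M\mu(s)$ for some completely multiplicative $\chi$ with all $\chi(p)\in S_p$.
\end{lem}

\begin{proof}
Let $k_0$ be large, choose $\chi(p)\in S_p$ arbitrarily for $p<e^{k_0}$, and put $\xi_{k_0-1}=0$. Suppose that $\chi(p)$ is defined for $p<e^k$, and that $\xi_{k-1}$ is a measure on $B_{k-1}$ obeying the bound of Lemma \ref{round}. Then $\chi$ is known at the higher prime powers in $B_k$, so we can form the functional
\[
 \ell(h)=\int_{B_k}h\,d\mu-\sum_{p^j\in B_k,\ j\ge2}h(p^j)\Phi_{p^j}(\chi(p)^j)\log p-\int h\,d\xi_{k-1}.
\]
By Lemma \ref{poly}(a) the last integral is $O(k^26^{J_k}\norm h)$, and so its modulus is at most $e^{\eta k}\norm h$. Hence $\Re\ell(h)$ is at most the right hand side of \eqref{dual}. By the separation theorem there are $y_p\in\conv\Phi_p(S_p)$ with $\ell(h)=\sum_{p\in B_k}y_ph(p)\log p$ on $V_k$. Lemma \ref{round} now yields values $\chi(p)\in S_p$ for $p\in B_k$, and a measure $\xi_k$, such that
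\[
 \sum_{n\in B_k}\Lambda(n)\Phi_n(\chi(n))h(n)-\int_{B_k}h\,d\mu+\int h\,d(\xi_{k-1}-\xi_k)=0,\qquad(h\in V_k).
\]
The bound for $\xi_k$ does not depend on $\xi_{k-1}$, so the recursion continues. Write the left hand side as $\int h\,d\lambda_k$. By Lemma \ref{taylor} the sum $\sum_k\M\lambda_k$ is entire, and for $\Re(s)>1$ the terms $\M\xi_k$ in it telescope.
\end{proof}

For the last three lemmas we return to the notation of \eqref{DE}. Since $w(x)=1+O(x^{-\delta})$, we have for $z\in\T$
\begin{equation}\label{powers}
 |z^j-w(p^j)|\le j|z-1|+|1-w(p^j)|\ll j\big(|z-w(p)|+p^{-\delta}\big).
\end{equation}

\begin{lem}\label{nec}
Let $L\equiv L_\psi$, and let $D$ be analytic for $\Re(s)>\alpha$, where $\alpha>\max(0,1/2-\delta)$. Then the series \eqref{Dseries} converges absolutely for $\Re(s)>\alpha$, and $\phi(t)=\res_{\alpha+it}D$ is positive definite. If $\alpha$ is the supremum of the real parts of the poles of $D$, then $\phi(0)>0$.
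\end{lem}

\begin{proof}
Let $D_1$ be the part of \eqref{Dseries} with $j=1$. It has nonnegative coefficients. Let $a$ be its abscissa of convergence. By \eqref{powers} the rest converges absolutely for $\Re(s)>b=\max(0,a/2,1/2-\delta)$. If $a\ge\alpha$, then $b<a$, so $D$ has a pole at $a$ by Landau's theorem, and $a=\alpha$. Thus always $a\le\alpha$ and $b<\alpha$. It follows that $\phi(t)=\lim_{\sigma\to\alpha^+}(\sigma-\alpha)D_1(\sigma+it)$, a limit of positive definite functions. Under the last hypothesis $a<\alpha$ is impossible, so $D$ has a pole at $\alpha$.
\end{proof}

\begin{lem}\label{divide}
Let $G=G^*$ be meromorphic in $\C$ with simple poles, all in $\Re(s)<a$. Let $c$ be a nonzero real trigonometric polynomial. Then $G\equiv\M\big(x^{a-1}c(\log x)q(x)\big)$ with $q$ real and bounded, and $q(x)=o(1)$.
\end{lem}

\begin{proof}
Put $C(x)=c(\log x)$. Factoring out the term of lowest frequency and expanding a geometric series, we obtain a formal inverse $\sum_tb_tx^{it}$ of $C$ whose set of frequencies is locally finite and bounded below. The term of highest frequency gives another inverse, whose frequencies are bounded above. Multiply the terms of $\sym G$ with $\Im(\rho)\ge0$ by the first inverse, and the other terms by the second. Only finitely many of the resulting exponents lie in any compact set, and the heights do not change. By the Mittag-Leffler theorem the result is $\sym{G_1}$ for a meromorphic $G_1$ with simple poles, all in $\Re(s)<a$, and $C\cdot G_1\equiv G$. Lemma \ref{arak} gives $G_1\equiv\M(x^{a-1}q)$ with $q=o(1)$, so $G\equiv\M(x^{a-1}Cq)$. As $G=G^*$, we may replace $q$ by its real part.
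\end{proof}

\begin{lem}\label{suff}
Let $\max(0,1/2-\delta)<\alpha<1$ and $\beta=(1+\alpha)/2$. Let $D$ be analytic for $\Re(s)>\alpha$, and $E$ for $\Re(s)\ge\beta$. Suppose that $\phi(t)=\res_{\alpha+it}D$ is positive definite and is the sum of a comb and a nonzero finitely supported function $\phi_0$. Then $L\equiv L_\psi$ for some $\psi$.
\end{lem}

\begin{proof}
We shall prescribe the averages of $|\psi-w|^2$ and of $\Im(\bar w\psi)$ separately. They correspond to $D$ and to
\[
 T=\frac{\bar w\cdot L-w\cdot L^*}{2i}=\frac{\bar w\cdot E-w\cdot E^*}{2i}.
\]
Note that $D=D^*$, that $T=T^*$, and that $T$ is analytic for $\Re(s)\ge\beta$. The function $(1-|w|^2)\cdot Z=D+\bar w\cdot E+w\cdot E^*$ is also analytic there. A term $x^z$ of $1-|w|^2$ with maximal $\Re(z)$ gives it a pole at $1+z$, so $\Re(z)<\beta-1$. We can therefore fix $\eta>0$ so small that
\begin{equation}\label{eta}
 1-|w(x)|\ll x^{\beta-1-\eta},\qquad\eta<\min(1/3,1-\alpha),\qquad\alpha-\eta>\max(\alpha/2,1/2-\delta).
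\end{equation}

We first represent $D$ and $T$ by measures. Put $c(u)=\sum\phi_0(t)e^{itu}$. By Poisson summation, the sums \eqref{fejer} tend as distributions to $c(u)\,du+d\gamma(u)$ when $R\to\infty$. Here each progression $t_0+\tau\Z$ of the comb contributes to $\gamma$ a multiple of the measure with mass $le^{it_0jl}$ at $jl$, where $l=2\pi/\tau$ and $j\in\Z$. The limit is nonnegative and $\gamma$ is discrete, so $c\ge0$ and $\gamma\ge0$. The function
\[
 \sum_{j\ge0}le^{it_0jl}e^{(\alpha-s)jl}=\frac l{1-e^{(\alpha+it_0-s)l}}
\]
has poles of residue $1$ at $\alpha+i(t_0+\tau\Z)$ and no others. Let $\mu_0\ge0$ be the image of $e^{\alpha u}(c(u)\,du+d\gamma(u))$, $u\ge0$, under $x=e^u$. It follows that $D-\M\mu_0$ is meromorphic in $\C$ and analytic for $\Re(s)\ge\alpha$. Lemma \ref{divide} gives $D\equiv\M\mu_1$ and $T\equiv\M\mu_2$, where
\[
 d\mu_1=d\mu_0+x^{\alpha-1}c(\log x)q_1(x)\,dx,\qquad d\mu_2=x^{\beta-1}c(\log x)q_2(x)\,dx,
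\]
with real $q_1,q_2=o(1)$. After a change on a bounded interval we have $|q_1|\le1/2$. Then
\begin{equation}\label{mu}
 d\mu_1\ge\tfrac12x^{\alpha-1}c(\log x)\,dx,\qquad\mu_1(B_k)\ll e^{\alpha k},\qquad|\mu_2|(B_k)\ll e^{\beta k}.
\end{equation}
We shall apply Lemma \ref{main} with $\mu=\mu_1+i\mu_2$ and
\[
 \Phi_n(z)=\omega^{j-1}\big(|z-w(n)|^2+i\Im(\overline{w(n)}z)\big),\qquad(n=p^j).
\]

Next we choose the sets $S_p$. Divide $B_k$ into $\lceil e^{\eta k}\rceil$ intervals $I$ of equal length. Ingham \cite{In2} proved that $\vartheta([x,x+y))\sim y$ for $x^{2/3}\le y\le x$, so $\vartheta(I)\sim|I|$. For $p\in I$ put
\[
 d_p=\mu_1(I)/\vartheta(I),\qquad t_p=\mu_2(I)/\vartheta(I).
\]
Then $d_p\ll e^{(\alpha-1+\eta)k}=o(1)$. By \eqref{mu} and the Cauchy--Schwarz inequality we have $\mu_2(I)^2\le2\mu_1(I)\int_Ic(\log x)q_2^2\,dx$, so $t_p^2=o(d_p)$. Write $r=|w(p)|$, and use the affine coordinates
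\[
 d=2\big(r-\Re(\overline{w(p)}z)\big),\qquad t=\Im(\overline{w(p)}z)
\]
in the $z$-plane. On $\T$ we have $\Phi_p(z)=(1-r)^2+d+it$, and the unit disc is given by $t^2\le d(r-d/4)$. Let $S_p$ be the arc of $\T$ where $d\le2d_p$. Its convex hull is the part of the disc where $d\le2d_p$. For large $p$ this contains all points with $2t^2\le d\le2d_p$, and hence the rectangle
\begin{equation}\label{rect}
 |d-d_p|\le d_p/2,\qquad|t-t_p|\le\sqrt{d_p}/4 .
\end{equation}
For the finitely many other primes we put $S_p=\T$ and $d_p=1$.

We now verify \eqref{dual}. Write $h=h_1-ih_2$ with $h_1,h_2\in V_k$ real. By \eqref{rect} the right hand side of \eqref{dual} is at least $\Sigma_1+\Sigma_2$, where
\begin{align*}
 \Sigma_1&=\sum_{p\in B_k}\Big(\big((1-|w(p)|)^2+d_p\big)h_1(p)+t_ph_2(p)\Big)\log p,\\
 \Sigma_2&=\sum_{p\in B_k}\Big(\tfrac12d_p|h_1(p)|+\tfrac14\sqrt{d_p}\,|h_2(p)|\Big)\log p .
\end{align*}
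Put $\Gamma=e^{\alpha k}\norm{h_1}+e^{\beta k}\norm{h_2}$. By Lemma \ref{poly}(a), each $h_j$ varies by $O(k^2e^{-\eta k}\norm{h_j})$ on an interval $I$. So \eqref{eta} and \eqref{mu} give
\[
 \Sigma_1=\Re\int_{B_k}h\,d\mu+O(k^2e^{-\eta k}\Gamma).
\]
The translates of $c$ lie in a space of finite dimension, and the moduli of their coefficients do not change. By the equivalence of norms, $\max_{[k,k+1]}c\gg1$. Since $c'$ is bounded, we have $c(\log x)\gg1$ on a subinterval of $B_k$ of length $\gg e^k$, which we may take to be a union of intervals $I$. There $d_p\gg e^{(\alpha-1)k}$ by \eqref{mu}, and Lemma \ref{poly}(d) gives
\[
 \Sigma_2\ge e^{-o(k)}\Gamma .
\]
For $z\in S_p$ we have $|z-w(p)|^2\ll d_p+p^{-2\delta}$. Thus by \eqref{powers}, \eqref{mu} and \eqref{eta},
\[
 \sum_{p^j\in B_k,\ j\ge2}\max_{z\in S_p}|z^j-w(p^j)|^2\log p\ll k^2\sum_{p\le e^{(k+1)/2}}(d_p+p^{-2\delta})\log p\ll e^{(\alpha-\eta)k}.
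\]
Since $\Im\Phi_n(z)\ll|z-w(n)|$, the Cauchy--Schwarz inequality bounds the corresponding sum of the $|\Im\Phi_{p^j}(z^j)|$ by $O(e^{(\beta-\eta/2)k})$. Hence the prime power term in \eqref{dual} is $O(e^{-\eta k/2}\Gamma)$. Also $e^{\eta k}\norm h\le e^{(\eta-\alpha)k}\Gamma$, and $\eta<\alpha$. So $\Sigma_2$ dominates all the error terms, and \eqref{dual} holds for large $k$.

Lemma \ref{main} now gives a $\psi$ with $D_\psi+iT_\psi\equiv D+iT$, where $D_\psi$ and $T_\psi$ are formed with $L_\psi$ in place of $L$. Applying $*$, we obtain $D_\psi\equiv D$ and $T_\psi\equiv T$. Since
\[
 2\bar w\cdot L=(1+|w|^2)\cdot Z-D+2iT,
\]
the function $G=L-L_\psi$ satisfies $\bar w\cdot G\equiv0$, that is, $G\equiv(1-\bar w)\cdot G$. This relation continues $G$ analytically from any half plane $\Re(s)>\sigma$ to $\Re(s)>\sigma-\delta$. As $G$ is analytic for $\Re(s)>1$, it is entire.
\end{proof}

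\end{document}
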